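\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}

\title{\bf A Short Proof of the Central Limit Theorem\\
for the Boundary of the Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asselah and Schapira on the mean,
the variance and the Gaussian fluctuations of the boundary of the range of
a transient simple random walk. One telescoping sum yields both rates of
convergence and the Central Limit Theorem. The limiting variance is shown
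to be positive by comparing two loops whose ranges differ by one site.
\end{abstract}

\section{Introduction}
Consider a simple random walk $(S_n)_{n\ge0}$ started at the origin of
$\Z^d$, with $d\ge3$. Write $\R[a,b]=\{S_a,\dots,S_b\}$, and let
$\R_n=\R[0,n]$ be its range. The boundary $\partial\Lambda$ of a set
$\Lambda\subset\Z^d$ consists of the sites of $\Lambda$ having a neighbor
outside $\Lambda$. We are concerned with the variables
\[
X(a,b)=|\partial\R[a,b]|\qquad\text{and}\qquad X_n=X(0,n)=|\partial\R_n|.
\]
Okada \cite{Ok} proved a law of large numbers for $X_n$. The main theorem
of Asselah and Schapira \cite{AS} gives a rate of convergence for the mean
and, when $d\ge4$, a rate for the variance and a nondegenerate Gaussian
limit. We derive all of this from two elementary propositions.

The first compares $X_n$ with a sum of independent variables. For integers
$n,m\ge1$, cut $[0,n]$ at the multiples of $m$, and add up the
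contributions of the blocks:
\[
X_{n,m}=\sum_{0\le i<n/m}X\big(im,\ (im+m)\wedge n\big).
\]
The error is measured by the functions
\[
\psi_3(n)=\sqrt n,\qquad \psi_4(n)=\log(n+1),\qquad
\psi_d(n)=1\quad\text{for }d\ge5.
\]
Throughout, $C$ denotes a finite constant which depends only on $d$ and
may change from line to line.

\begin{proposition}\label{prop-block}
For all $n,m\ge1$,
\begin{align}
0\le\E[X_{n,m}-X_n]&\le C\,\frac nm\,\psi_d(m)
&&\text{if }d\ge3,\label{block-mean}\\
\var(X_{n,m}-X_n)&\le C\,\frac nm\,\psi_d(m)^2
&&\text{if }d\ge4.\label{block-var}
\end{align}
\end{proposition}

The second rules out a degenerate limit.

\begin{proposition}\label{prop-lower}
For $d\ge3$ there are $c>0$ and an integer $\ell\ge1$, depending only on
$d$, such that $\var(X_n)\ge c\lfloor n/\ell\rfloor$ for all $n$.
\end{proposition}

The difficulty here is that adding a site to a set may increase or decrease
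its boundary. However, filling a hole whose surroundings are already
covered removes exactly $2d$ boundary sites, whatever the rest of the set
looks like. Each block of $\ell$ steps has a chance to surround a site,
and then to fill it or not. Thus $X_n$ is positively correlated with
$\lfloor n/\ell\rfloor$ independent variables, and the Cauchy--Schwarz
inequality gives the bound.

Together, the two propositions give the main theorem of \cite{AS}
(Theorem~1.8 in the arXiv version).

\begin{theorem}[Asselah--Schapira]\label{theo-main}
For $d\ge3$, the limit $\nu_d=\lim_n\E[X_n]/n$ exists, and for all $n\ge1$,
\begin{equation}\label{main-mean}
0\le\frac{\E[X_n]}{n}-\nu_d\le C\,\frac{\psi_d(n)}{n}.
\end{equation}
For $d\ge4$, the limit $\sigma_d^2=\lim_n\var(X_n)/n$ exists in
$(0,\infty)$, and for all $n\ge1$,
\begin{equation}\label{main-var}
\left|\frac{\var(X_n)}{n}-\sigma_d^2\right|
\le C\,\frac{\psi_d(n)}{\sqrt n}.
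\end{equation}
Still for $d\ge4$, as $n\to\infty$,
\begin{equation}\label{main-clt}
\frac{X_n-\E[X_n]}{\sqrt n}\ \Longrightarrow\ \mathcal N(0,\sigma_d^2).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{AS}, $\psi_4(n)$ is $\log n$. For $n\ge2$ this only affects the
constants. For $n=1$ the change is necessary, since $\var(X_1)=0$. That
paper also proves, as a separate theorem and by another method, that
$\var(X_n)=O(n\log n)$ when $d=3$. We neither use nor reprove that bound.
\end{remark}

Let us compare the argument with earlier ones. The proof in \cite{AS}
builds on Le Gall's dyadic decomposition \cite{LG}. It applies Hammersley's
lemma on almost additive sequences once for the mean, and twice for the
variance after a recursive a priori bound. A second recursion bounds the
fourth moment, so that the Lindeberg--Feller theorem applies. Positivity of
$\sigma_d$ is obtained by writing $S$ as a time change of a walk without
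double backtracks. This step uses Okada's theorem, an intersection estimate
for the auxiliary walk, and the fluctuations of the clock. The same scheme
was later used for the capacity of the range \cite{ASS,CSS}. We keep its
starting point, namely that the cost of cutting the path is bounded by an
intersection of two independent ranges. Lemmas~\ref{lem-inter} and
\ref{lem-cut} are versions of estimates in \cite{AS}, and are proved below.
None of the other steps is needed.

The closest antecedent of Proposition~\ref{prop-block} is the work of
Mathieu and Sisto \cite[Section~4]{MS} on functionals whose defect of
additivity is bounded in $L^2$, as is the case here when $d\ge5$. The idea
of reducing to the Central Limit Theorem for i.i.d.\ variables, by bounding
the variance of successive layers of defects, is found there. They treat
the convergence of the variance separately, with the Efron--Stein
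inequality and a subadditivity argument. An extension to slowly growing
defects, which relies on Hammersley's lemma, is due to Chaudkhari, Gorski
and Silva \cite[Theorem~3.4]{CGS}. Our point is that no separate treatment
is required: once its dependence on $m$ is recorded, the block
approximation itself gives the two limits and their rates.

General theorems of this kind do not exclude $\sigma_d=0$. For
Proposition~\ref{prop-lower} we use two classical devices in place of the
time change. One is to bound a variance from below by projecting on
functions of independent coordinates, as in Wehr and Aizenman \cite{WA}.
The other is to shield a local modification from the rest of the
configuration, as is done in geometric probability \cite{AB}.

Section~\ref{sec-notation} contains the one estimate on the walk that we
need. Proposition~\ref{prop-lower} is proved in Section~\ref{sec-lower},
and Proposition~\ref{prop-block} and Theorem~\ref{theo-main} in
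Section~\ref{sec-block}.

\section{Notation and Prerequisites}\label{sec-notation}
We write $\overline Y=Y-\E[Y]$ and $\|Y\|_2=\E[Y^2]^{1/2}$. For
$\Lambda\subset\Z^d$, let $\Lambda^+$ be the set of sites at graph distance
at most one from $\Lambda$.

The sets $\R[a,b]-S_a$ and $\R[a,b]-S_b$ depend only on the steps taken
between times $a$ and $b$. Since the steps are i.i.d.\ and symmetric, both
have the law of $\R_{b-a}$. In particular $X(a,b)$ depends only on these
steps, and has the law of $X_{b-a}$.

Apart from the Central Limit Theorem for i.i.d.\ variables, our only input
is the textbook bound (see \cite[Chapter~2]{LL})
\begin{equation}\label{return}
\pp(S_k=0)\le C\,(k+1)^{-d/2}\qquad\text{for all }k\ge0.
\end{equation}
It implies transience, that is, $q:=\pp(S_k\ne0\text{ for all }k\ge1)>0$.
Conditioning on the first step and using the symmetries of the lattice, we
see that $q$ is also the probability of never visiting a given neighbor of
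the origin.

\begin{lemma}\label{lem-inter}
Let $r\ge1$ and let $\widetilde\R_r$ be an independent copy of $\R_r$. Then
\[
\E\big[\,|\R_r^+\cap\widetilde\R_r^+|^2\,\big]\le C\,\psi_d(r)^2.
\]
\end{lemma}

\begin{proof}
Let $G_r(x)=\sum_{k=0}^r\pp(S_k=x)$. By symmetry and \eqref{return},
\[
\sum_xG_r(x)^2=\sum_{i,j=0}^r\pp(S_{i+j}=0)
\le C\sum_{k=0}^{2r}(k+1)^{1-d/2}\le C\,\psi_d(r).
\]
A union bound over the times of the visits to $x$ and $y$ gives
\[
f(x,y):=\pp(x,y\in\R_r)\le G_r(x)G_r(y-x)+G_r(y)G_r(x-y).
\]
So the norm of $f$ in $\ell^2(\Z^d\times\Z^d)$ is at most
$2\sum_xG_r(x)^2\le C\psi_d(r)$. The expectation in the lemma equals
$\sum_{x,y}\pp(x,y\in\R_r^+)^2$. Since $(x,y)\mapsto\pp(x,y\in\R_r^+)$ is
bounded by a sum of $(2d+1)^2$ translates of $f$, the result follows.
\end{proof}

\section{Lower Bound on the Variance}\label{sec-lower}
This section contains the proof of Proposition~\ref{prop-lower}.

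\subsection{Two Loops}
Fix a neighbor $z$ of the origin, and let $Q$ be the set of sites at graph
distance one or two from $z$. For every finite set $\Lambda\supset Q$,
\begin{equation}\label{hole}
|\partial\Lambda|-|\partial(\Lambda\cup\{z\})|=2d\,\ind\{z\notin\Lambda\}.
\end{equation}
Indeed, if $z\notin\Lambda$, then the $2d$ neighbors of $z$ belong to the
first boundary and not to the second, $z$ belongs to neither, and no other
site is affected.

The set $Q$ is connected, because $z+u$ and $z+v$ are joined through
$z+u+v$ for orthogonal unit steps $u$ and $v$. It contains $0$ and $-z$.
Choose a nearest-neighbor path from $0$ to $0$ whose range is exactly $Q$.
Extend it by the two steps $0\to-z\to0$ to get a loop $\gamma$, and by
$0\to z\to0$ to get a loop $\gamma'$. These loops have the same number
$\ell$ of steps, hence the same probability $p=(2d)^{-\ell}$. Their ranges
are $Q$ and $Q\cup\{z\}$.

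\subsection{Lower Bound}
Let $k=\lfloor n/\ell\rfloor$, which we may assume positive. For $0\le i<k$
set
\[
W_i=(S_{i\ell+j}-S_{i\ell})_{0\le j\le\ell}\qquad\text{and}\qquad
\eta_i=\ind\{W_i=\gamma\}-\ind\{W_i=\gamma'\}.
\]
The $\eta_i$ are independent, with mean $0$ and variance $2p$. Fix $i$, and
put
\[
A=\R[0,i\ell]-S_{i\ell},\qquad B=\R[i\ell+\ell,n]-S_{i\ell+\ell},\qquad
\Lambda=A\cup Q\cup B.
\]
As the two loops are closed, $\R_n-S_{i\ell}$ equals $\Lambda$ when
$W_i=\gamma$, and equals $\Lambda\cup\{z\}$ when $W_i=\gamma'$. Moreover
$A$, $W_i$ and $B$ are independent. Hence, by \eqref{hole},
\[
\E[X_n\eta_i]
=p\,\E\big[|\partial\Lambda|-|\partial(\Lambda\cup\{z\})|\big]
=2dp\;\pp(z\notin A)\,\pp(z\notin B)\ \ge\ 2dp\,q^2.
\]
Summing over $i$ and using the Cauchy--Schwarz inequality,
\[
2dp\,q^2k\ \le\ \E\Big[\overline X_n\sum_{i<k}\eta_i\Big]
\ \le\ \sqrt{2pk\,\var(X_n)}.
\]
Thus $\var(X_n)\ge2d^2p\,q^4\,k$. \qed

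\section{Block Decomposition}\label{sec-block}

\subsection{Proof of Proposition~\ref{prop-block}}
For $a\le b\le c$, the cost of cutting $[a,c]$ at time $b$ is
\[
\Delta(a,b,c)=X(a,b)+X(b,c)-X(a,c).
\]

\begin{lemma}\label{lem-cut}
Let $r\ge1$. If $b-a\le r$ and $c-b\le r$, then $\Delta(a,b,c)\ge0$ and
$\|\Delta(a,b,c)\|_2\le C\psi_d(r)$.
\end{lemma}

\begin{proof}
For finite sets $A,B\subset\Z^d$, we have
$\partial(A\cup B)\subset\partial A\cup\partial B$. So the function
$\ind_{\partial A}+\ind_{\partial B}-\ind_{\partial(A\cup B)}$ takes its
values in $[0,2]$. It vanishes at any $x\notin B^+$, since then neither $x$
nor any of its neighbors lies in $B$. Likewise it vanishes outside $A^+$.
Therefore
\[
0\le|\partial A|+|\partial B|-|\partial(A\cup B)|\le2\,|A^+\cap B^+|.
\]
Take $A=\R[a,b]-S_b$ and $B=\R[b,c]-S_b$. These are the ranges of two
independent walks of at most $r$ steps, so Lemma~\ref{lem-inter} applies.
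\end{proof}

Fix $n$. Passing from blocks of length $2r$ to blocks of length $r$ amounts
to cutting at the odd multiples of $r$. Thus
\[
D_r:=X_{n,r}-X_{n,2r}
=\sum_{\substack{b\in\{r,3r,5r,\dots\}\\ b<n}}
\Delta\big(b-r,\ b,\ (b+r)\wedge n\big).
\]
This sum has at most $n/r$ terms. They are independent, since they depend
on disjoint sets of steps. By Lemma~\ref{lem-cut},
\begin{equation}\label{layer}
0\le\E[D_r]\le C\,\frac nr\,\psi_d(r)\qquad\text{and}\qquad
\|\overline D_r\|_2\le C\,\sqrt{\frac nr}\;\psi_d(r).
\end{equation}
Now $X_{n,r}=X_n$ as soon as $r\ge n$, so that
\[
X_{n,m}-X_n=D_m+D_{2m}+D_{4m}+\cdots,
\]
with finitely many nonzero terms. The ratio $\psi_d(2^jm)/\psi_d(m)$ equals
$2^{j/2}$ if $d=3$, and is at most $j+1$ if $d\ge4$. Summing the first
bound in \eqref{layer} over $r=2^jm$ therefore gives \eqref{block-mean}.
For $d\ge4$, the second bound and the triangle inequality give
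\[
\|\overline X_{n,m}-\overline X_n\|_2
\le C\,\sqrt{\frac nm}\;\psi_d(m)\sum_{j\ge0}(j+1)2^{-j/2},
\]
which is \eqref{block-var}. \qed

\subsection{Mean and Variance}
Set $u_n=\E[X_n]/n$ and $v_n=\|\overline X_n\|_2/\sqrt n$. The variable
$X_{n,m}$ is the sum of $\lfloor n/m\rfloor$ independent copies of $X_m$
and of a remainder lying in $[0,m]$. So for fixed $m$, as $n\to\infty$,
\begin{equation}\label{iid}
\frac{\E[X_{n,m}]}{n}\to u_m,\qquad
\frac{\|\overline X_{n,m}\|_2}{\sqrt n}\to v_m,\qquad
\frac{\overline X_{n,m}}{\sqrt n}\Longrightarrow\mathcal N(0,v_m^2).
\end{equation}

Let $\nu_d$ be a limit point of the bounded sequence $(u_n)$. Divide
\eqref{block-mean} by $n$, and let $n\to\infty$ along a subsequence on
which $u_n\to\nu_d$. We obtain
\[
0\le u_m-\nu_d\le C\,\psi_d(m)/m\qquad\text{for all }m\ge1.
\]
This shows that $u_m\to\nu_d$, and proves \eqref{main-mean}.

From now on $d\ge4$. Since $X_{n,1}=2n$ is deterministic, \eqref{block-var}
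with $m=1$ says that $(v_n)$ is bounded. Let $\sigma_d$ be one of its limit
points. By \eqref{block-var} and the triangle inequality, $v_n$ differs
from $\|\overline X_{n,m}\|_2/\sqrt n$ by at most $C\psi_d(m)/\sqrt m$.
Passing to the limit along a subsequence as before,
\[
|v_m-\sigma_d|\le C\,\psi_d(m)/\sqrt m\qquad\text{for all }m\ge1.
\]
Hence $v_m\to\sigma_d$, and multiplying by the bounded quantity
$v_m+\sigma_d$ gives \eqref{main-var}. By Proposition~\ref{prop-lower},
$\sigma_d>0$.

\subsection{Central Limit Theorem}
Fix $t\in\mathbb R$. Since $|e^{ix}-e^{iy}|\le|x-y|$, the bound
\eqref{block-var} implies
\[
\Big|\E\big[e^{it\overline X_n/\sqrt n}\big]
-\E\big[e^{it\overline X_{n,m}/\sqrt n}\big]\Big|
\le C\,|t|\,\frac{\psi_d(m)}{\sqrt m}.
\]
By the last convergence in \eqref{iid}, we get for every $m\ge1$,
\[
\limsup_{n\to\infty}
\Big|\E\big[e^{it\overline X_n/\sqrt n}\big]-e^{-t^2\sigma_d^2/2}\Big|
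\le C\,|t|\,\frac{\psi_d(m)}{\sqrt m}
+\Big|e^{-t^2v_m^2/2}-e^{-t^2\sigma_d^2/2}\Big|.
\]
The right-hand side tends to $0$ as $m\to\infty$. This proves
\eqref{main-clt}, and completes the proof of Theorem~\ref{theo-main}. \qed

\end{document}
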